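\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\SP}{{\mathbb{S}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\Qed}{\hfill \qedsymbol \medskip}

\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A short proof of the Poisson bracket inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent Entov, Polterovich and Zapolsky bounded the non-additivity
of certain symplectic quasi-states in terms of the Poisson bracket.
We condense their argument to a single estimate, which says that a
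quadratic polynomial is non-negative. The same estimate, taken over
a time interval centered at zero, removes a factor of $2$ from their
theorem. This raises the lower bound for the defect of the Calabi
quasi-morphism of the sphere from $1/8$ to $1/4$. We also show that
their bound for the error of a simultaneous measurement, which had a
separate and longer proof, is a corollary of the inequality.
\end{abstract}

\section{Introduction and main results}

\subsection{Quasi-states and non-additivity}\noindent
Throughout the paper $(M^{2n},\omega)$ is a closed connected
symplectic manifold with $\int_M\omega^n=1$. We use the notation
$$\|F\|=\max_M|F|,\qquad \osc F=\max_M F-\min_M F,\qquad
\langle F\rangle=\int_M F\omega^n\;.$$
A {\it symplectic quasi-state} \cite{EP-qst} is a monotone
functional $\zeta$ on $C^0(M)$ which sends $1$ to $1$ and is linear
on the span of any two Poisson-commuting smooth functions. Its
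failure to be additive on other pairs is recorded by
$$\Pi(F,G)=|\zeta(F+G)-\zeta(F)-\zeta(G)|\;.$$
The main theorem of Entov, Polterovich and Zapolsky \cite{EPZ},
known as the {\it Poisson bracket inequality}, bounds $\Pi(F,G)^2$
by a multiple of $\|\{F,G\}\|$ when $\zeta$ comes from a stable
quasi-morphism. We shorten its proof (Theorem \ref{thm-main}),
improve the constant (Theorem \ref{thm-better}), and deduce from it
the measurement theorem of \cite{EPZ} (Proposition \ref{prop-meas}).

\subsection{Preliminaries on Hamiltonian flows}\noindent
Our sign conventions are $i_{\sgrad F}\,\omega=-dF$ and
$\{F,G\}=dF(\sgrad G)$. Let $\cG$ be the universal cover of the
group of Hamiltonian diffeomorphisms. It acts on $M$ through the
covering map. A path $k_t$ in $\cG$ is {\it generated} by a
Hamiltonian $K_t$ if $\frac{d}{dt}k_tx=\sgrad K_t(k_tx)$ for all
$x\in M$. If moreover $k_0$ is the identity, we put $\phi_K=k_1$. We
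call $K$ {\it normalized} when $\langle K_t\rangle\equiv0$.

A function $F\in C^\infty(M)$ generates the one-parameter subgroup
$f_t=\phi_{tF}$. By the definition of the bracket,
\begin{equation}\label{eq-der}
\frac{d}{dt}\,G\circ f_t=\{G,F\}\circ f_t\;,
\end{equation}
and in particular $F\circ f_t=F$. If $K_t$ and $L_t$ generate $k_t$
and $l_t$, the chain rule shows that
\begin{equation}\label{eq-prod}
K_t+L_t\circ k_t^{-1}\quad\text{generates}\quad k_tl_t\;.
\end{equation}

\subsection{Stable quasi-morphisms}\noindent
A function $\mu:\cG\to\R$ is a {\it homogeneous quasi-morphism} if
$\mu(\varphi^m)=m\mu(\varphi)$ for all $\varphi\in\cG$, $m\in\Z$,
and its {\it defect}
$$C=\sup_{\varphi,\psi\in\cG}
|\mu(\varphi\psi)-\mu(\varphi)-\mu(\psi)|$$
is finite. Since $(\phi_{pF/q})^q=(\phi_F)^p$, such a function
satisfies
\begin{equation}\label{eq-hom}
\mu(\phi_{TF})=T\mu(\phi_F)\qquad
\text{for } F\in C^\infty(M),\ T\in\Q\;.
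\end{equation}
Following \cite{EPZ}, we say that $\mu$ is {\it stable} if
\begin{equation}\label{eq-stable}
\int_0^1\min_M(K_t-L_t)\,dt\leq\mu(\phi_L)-\mu(\phi_K)
\leq\int_0^1\max_M(K_t-L_t)\,dt
\end{equation}
whenever $K$ and $L$ are normalized. Written on an arbitrary time
interval $[a,b]$ (see Section \ref{subsec-stab}), this gives
\begin{equation}\label{eq-lip}
|\mu(k_bk_a^{-1})-\mu(l_bl_a^{-1})|\leq\int_a^b\|K_t-L_t\|\,dt
\end{equation}
for paths $k_t,l_t$ generated by normalized Hamiltonians $K_t,L_t$.

The quasi-state associated with $\mu$ is given on smooth functions
by $\zeta(F)=\langle F\rangle-\mu(\phi_F)$. Thus
$$\Pi(F,G)=|\mu(\phi_{F+G})-\mu(\phi_F)-\mu(\phi_G)|\;.$$
In the proofs of the two theorems below, this formula is all we use
about $\zeta$.

\begin{exam}\label{ex-sphere}{\rm
The Calabi quasi-morphism of the sphere $\SP^2$ of area $1$,
constructed by Entov and Polterovich \cite{EP-qmm}, is homogeneous
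and stable. The associated $\zeta$ is called the {\it median
quasi-state}.}
\end{exam}

\subsection{The Poisson bracket inequality}\noindent
Fix a stable homogeneous quasi-morphism $\mu$ on $\cG$, with defect
$C$.

\begin{thm}[{\cite[Theorem 1.4]{EPZ}}]\label{thm-main}
Any $F,G\in C^\infty(M)$ satisfy
$$\Pi(F,G)\leq\sqrt{2C\,\|\{F,G\}\|}\;.$$
\end{thm}

\noindent The same constant appears in the survey \cite{Entov} and
in the recent paper \cite{HKKR}. However, the factor $2$ can be
dropped.

\begin{thm}\label{thm-better}
Any $F,G\in C^\infty(M)$ satisfy
$$\Pi(F,G)\leq\sqrt{C\,\|\{F,G\}\|}\;.$$
\end{thm}

\noindent Both theorems are proved in Section \ref{sec-proofs}.

Let us compare with earlier work. The proof in \cite{EPZ} has two
stages. A comparison of $\phi_F\phi_G$ with $\phi_{F+G}$ gives an
additive bound. This bound is then applied to rescaled functions,
using the homogeneity of $\zeta$, and the scale is optimized. We
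refer to \cite{PR} for a textbook account of the subject and to
\cite{Pol} for a version for partial quasi-states. Our proof has one
stage. We view the flow of $F+G$ from the frame moving with the flow
of $F$ (the interaction picture of mechanics), where its Hamiltonian
is just $G\circ f_t$. We leave the running time free, as Zhang
\cite{Zhang} does in a contact analogue. The theorem is then a
statement about a discriminant, and neither the quasi-state axioms
nor a separate treatment of $\{F,G\}=0$ is needed.

The simplification is a modest one. The original proof is already
short, and its idea, to play stability against the defect, is also
the idea here. So our proof of Theorem \ref{thm-main} is a
condensation of that of \cite{EPZ}, not an independent method.

The step which appears to be new is to let time run from $-T$ to
$T$, and it gives Theorem \ref{thm-better}. It produces a symmetric
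product of three flows, as in Strang's splitting \cite{Strang}. It
is well known in numerical analysis that this product is conjugate
to a product of two flows (see \cite{HLW}), and therefore it costs
only one defect. Splitting schemes were first applied to
quasi-states by Entov, Polterovich and Rosen \cite{EPR}, who treated
iterated brackets at the cost of one defect per factor.

As an application, consider Example \ref{ex-sphere}. Haim-Kislev,
Khanevsky, Kislev and Rosen \cite[Theorem 1.5]{HKKR} proved that for
the median quasi-state
\begin{equation}\label{eq-hkkr}
\sup_{\{F,G\}\not\equiv0}\frac{\Pi(F,G)^2}{\|\{F,G\}\|}=\frac14\;,
\end{equation}
and they concluded from Theorem \ref{thm-main} that $C\geq1/8$.
Theorem \ref{thm-better} doubles this bound.

\begin{cor}\label{cor-defect}
The Calabi quasi-morphism of the sphere of area $1$ has defect at
least $1/4$.
\end{cor}

\subsection{Simultaneous measurements}\noindent
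Take $F_1,F_2\in C^\infty(M)$, and let $h_t$ be the flow of
$H=F_1+F_2$. In the pointer model of \cite[Section 1.6]{EPZ}, a
joint measurement of $F_1$ and $F_2$ returns the averages
$$F_i'=\frac1\tau\int_0^\tau F_i\circ h_t\,dt\;,\qquad i=1,2\;.$$
Here $\tau>0$ is the duration of the measurement multiplied by the
imprecision of the pointer. Since $F_1'+F_2'=H$, the {\it error}
$\Delta=\|F_i'-F_i\|$ is the same for both values of $i$.

\begin{prop}\label{prop-meas}
Let $\zeta:C^\infty(M)\to\R$ be any functional which is
$1$-Lipschitz in the uniform norm. Suppose that
$\Pi(F,G)^2\leq\kappa\|\{F,G\}\|$ for some $\kappa\geq0$ and all
$F,G$. Then
$$\Delta\geq\frac12\Pi(F_1,F_2)-
\frac12\sqrt{\frac{\kappa}{\tau}\,\min_{i}\osc F_i}\;.$$
\end{prop}

\noindent Note that $\osc F\leq2\|F-\langle F\rangle\|$. So for the
quasi-state associated with $\mu$, the value $\kappa=2C$ from
Theorem \ref{thm-main} gives
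\begin{equation}\label{eq-meas}
\Delta\geq\frac12\Pi(F_1,F_2)-
\sqrt{\frac{C}{\tau}\,\min_i\|F_i-\langle F_i\rangle\|}\;.
\end{equation}
This is Theorem 1.9 of \cite{EPZ}, proved there by a second argument
with the quasi-morphism. By Theorem \ref{thm-better} one may replace
$C$ by $C/2$ in \eqref{eq-meas}.

\bigskip
\noindent{\sc Organization of the paper:} The two theorems and the
proposition are proved in Section \ref{sec-proofs}. For
completeness, Section \ref{sec-aux} verifies the standard properties
of $\mu$ that we use. Section \ref{sec-prob} deals with refinements
and with the optimal constant.

\section{Proofs}\label{sec-proofs}

\subsection{Proof of Theorem \ref{thm-main}}\noindent
Adding constants to $F$ and $G$ changes neither $\Pi:=\Pi(F,G)$ nor
$B:=\|\{F,G\}\|$, so let $\langle F\rangle=\langle G\rangle=0$.
Denote by $f_t,g_t,h_t$ the one-parameter subgroups of $\cG$
generated by $F$, $G$, $F+G$. By \eqref{eq-prod}, the path
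$f_{-t}h_t$ is generated by the normalized Hamiltonian
$-F+(F+G)\circ f_t=G\circ f_t$. By \eqref{eq-der},
$\|G\circ f_t-G\|\leq B|t|$. For rational $T>0$ we apply in turn
homogeneity \eqref{eq-hom}, the definition of $C$, and stability
\eqref{eq-lip} on $[0,T]$:
\begin{align*}
T\,\Pi&=|\mu(f_{-T})+\mu(h_T)-\mu(g_T)|\\
&\leq C+|\mu(f_{-T}h_T)-\mu(g_T)|\;\leq\;C+\tfrac12BT^2\;.
\end{align*}
The resulting inequality $\frac12BT^2-\Pi T+C\geq0$ extends to all
$T>0$ by continuity and is trivial for $T\leq0$. Hence the
discriminant $\Pi^2-2BC$ is non-positive. \Qed

\subsection{Proof of Theorem \ref{thm-better}}
\label{subsec-better}\noindent
Compare the same two paths on $[-T,T]$. The elements which appear in
\eqref{eq-lip} are now
$$(f_{-T}h_T)(f_Th_{-T})^{-1}=f_{-T}h_{2T}f_{-T}
\qquad\text{and}\qquad g_{2T}\;.$$
The first one is conjugate to $f_{-2T}h_{2T}$, and $\mu$ is
invariant under conjugation (Section \ref{subsec-conj}). So for
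rational $T>0$
\begin{align*}
2T\,\Pi&=|\mu(f_{-2T})+\mu(h_{2T})-\mu(g_{2T})|\\
&\leq C+|\mu(f_{-T}h_{2T}f_{-T})-\mu(g_{2T})|\\
&\leq C+\int_{-T}^TB|t|\,dt\;=\;C+BT^2\;.
\end{align*}
As before, $BT^2-2\Pi T+C\geq0$ for every real $T$, and therefore
$\Pi^2\leq BC$. \Qed

\subsection{Proof of Proposition \ref{prop-meas}}\noindent
We use a familiar averaging identity (compare \cite{BEP}). Since
$F_1'+F_2'=H$ and $\{F_1\circ h_t,H\}=\frac{d}{dt}F_1\circ h_t$,
$$\{F_1',F_2'\}=\{F_1',H\}=\frac{F_1\circ h_\tau-F_1}{\tau}\;.$$
Together with the same identity for the indices exchanged, this
gives $\|\{F_1',F_2'\}\|\leq\tau^{-1}\min_i\osc F_i$. The pairs
$(F_1,F_2)$ and $(F_1',F_2')$ have equal sums, and
$|\zeta(F_i)-\zeta(F_i')|\leq\Delta$. Thus
$$\Pi(F_1,F_2)\leq2\Delta+\Pi(F_1',F_2')\leq
2\Delta+\sqrt{\frac{\kappa}{\tau}\,\min_i\osc F_i}\;,$$
which is the claim. \Qed

\section{Auxiliary facts on quasi-morphisms}\label{sec-aux}

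\subsection{Two consequences of stability}\label{subsec-stab}\noindent
Put $t(s)=a+(b-a)s$ for $s\in[0,1]$. The path $k_{t(s)}k_a^{-1}$
joins the identity to $k_bk_a^{-1}$ and is generated by
$(b-a)K_{t(s)}$. The same holds for $l$ and $L$. Applying
\eqref{eq-stable} to these two Hamiltonians and changing the
variable from $s$ to $t$ yields \eqref{eq-lip}.

To deduce \eqref{eq-meas} from Proposition \ref{prop-meas} one needs
$\zeta$ to be $1$-Lipschitz. As in \cite[Section 4.1]{EPZ}, apply
\eqref{eq-stable} to $F-\langle F\rangle$ and $G-\langle G\rangle$
and add $\langle F-G\rangle$ throughout. The result is
$$\min_M(F-G)\leq\zeta(F)-\zeta(G)\leq\max_M(F-G)\;.$$

\subsection{Invariance under conjugation}\label{subsec-conj}\noindent
Since $\mu(\psi)+\mu(\psi^{-1})=0$, for every integer $m\geq1$ we
have
$$m\,|\mu(\psi\varphi\psi^{-1})-\mu(\varphi)|=
|\mu(\psi\varphi^m\psi^{-1})-\mu(\varphi^m)|\leq2C\;.$$
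Letting $m\to\infty$ gives $\mu(\psi\varphi\psi^{-1})=\mu(\varphi)$.

\section{Discussion and open problems}\label{sec-prob}

The proofs of both theorems use stability only through
\eqref{eq-lip}. The full condition \eqref{eq-stable} gives slightly
more. Put $P=\{G,F\}$. By \eqref{eq-der}, the values of
$G\circ f_t-G$ lie between $t\min P$ and $t\max P$. Hence the
integral of $\max_M(G\circ f_t-G)$ over $[-T,T]$ is at most
$\frac12T^2\osc P$, and that of $\min_M(G\circ f_t-G)$ is at least
$-\frac12T^2\osc P$. One can therefore replace $B$ by
$\frac12\osc P$ in the conclusion of Section \ref{subsec-better}:
$$\Pi(F,G)^2\leq\tfrac12\,C\osc\{F,G\}\;.$$

Section 5 of \cite{EPZ} asks whether the measurement bound on
$\SP^2$ has a ``soft'' proof, one which avoids Floer theory.
Zapolsky \cite[Theorem 1.4]{Zap} showed by two-dimensional topology
that the median quasi-state satisfies $\Pi(F,G)^2\leq\|\{F,G\}\|$.
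Proposition \ref{prop-meas} involves no quasi-morphism, so taking
$\kappa=1$ gives a soft proof of \eqref{eq-meas} on the sphere, with
$1/2$ in place of $C$.

\begin{question}
Let $\lambda$ be the least number such that
$\Pi(F,G)^2\leq\lambda C\|\{F,G\}\|$ for all $M$, all stable
homogeneous quasi-morphisms $\mu$, and all $F,G$. Is $\lambda=1$?
\end{question}

\noindent Theorem \ref{thm-better} says that $\lambda\leq1$. Kislev
and Shelukhin \cite{KS} proved that the defect in Example
\ref{ex-sphere} is at most $1/2$, and so \eqref{eq-hkkr} forces
$\lambda\geq1/2$. If the bound in Corollary \ref{cor-defect} is
attained, then $\lambda=1$.

\end{document}
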